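\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global boundedness and optimal stabilization rates in a degenerate migration-consumption system in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the no-flux problem for $u_t=\Delta(\phi(v)u)+au-bu^\kappa$, $v_t=\Delta v-uv$ in a smoothly bounded domain $\Omega\subset\mathbb R^n$, where $\phi$ generalizes the prototype $\phi(s)=s^\alpha$. For all $n\ge1$, $\alpha>0$, $\kappa>1$ and $a,b>0$, and for data of any size, we prove that there is a unique global classical solution and that it is bounded in $L^\infty(\Omega)\times W^{1,\infty}(\Omega)$. The same holds when $a=b=0$. In the logistic case, $u$ converges uniformly to $u_*=(a/b)^{1/(\kappa-1)}$ and $v$ decays exactly like $e^{-u_*t}$. For the prototype, the optimal exponential rate for $u$ is $\min\{(\kappa-1)a,\lambda_1+\alpha u_*\}$, where $\lambda_1$ is the first positive Neumann eigenvalue, with an additional factor $t$ when the two numbers coincide. This extends a recent result of Huang, Li and Wang for $n=2$, $\kappa=2$, $\alpha\ge1$, and answers their question about subquadratic damping. The proof starts from a pointwise lower bound for $v$ which uses the degeneracy $\phi(0)=0$ and does not need any damping.
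\end{abstract}

\section{Introduction}

Many bacteria adjust their motility to the local concentration of a chemical. For a cell density $u$ and a signal $v$, this leads to the diffusion operator $\Delta(\phi(v)u)$ (\cite{Fu}). When the signal is a nutrient, the cells consume it and slow down where it is scarce (\cite{Kawasaki}), which suggests the assumption $\phi(0)=0$. Allowing also for proliferation and death, one arrives at
\begin{equation}\label{model}
u_t=\Delta(\phi(v)u)+au-bu^\kappa,\qquad v_t=\Delta v-uv .
\end{equation}

Large-data regularity in dimensions $n\ge3$ is delicate for consumption systems even when diffusion does not degenerate. For the system $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$, eventually smooth weak solutions were constructed for $n=3$ in \cite{TW}. Global classical solvability in every dimension, with bounds on finite time intervals, was obtained only very recently by Shi, Wang and Yang (\cite{SWY}). For \eqref{model} with $a=b=0$ and $\phi$ positive on $[0,\infty)$, bounded classical solutions were found for $n\le2$ in \cite{LiW}.

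If $\phi(0)=0$, the first equation in \eqref{model} degenerates as the nutrient is used up. For $a=b=0$, Winkler obtained global classical solutions when $n\le2$ and $\phi'(0)>0$ (\cite{WinAIHP}). For $\phi(s)\simeq s^\alpha$ and higher dimensions, he constructed weak or generalized solutions (\cite{WinZAMP,WinANS}). Convergence of weak solutions to possibly nonconstant profiles, in weak topologies, was proved by Winkler (\cite{WinNon}) and Lauren\c cot (\cite{Lau}).

For $a,b>0$ and $\alpha\ge1$, global classical solutions are known if $\kappa>2$, or if $\kappa=2$ and either $n\le2$ or $b$ is large. For $\kappa=2$ and the remaining values of $b$ and $\alpha$ there are weak solutions, which are eventually smooth if $\alpha>1$; see Wang (\cite{Wang}) and Wang and Mu (\cite{WangMu}). The work closest to ours is that of Huang, Li and Wang (\cite{HLW}). For $n=2$, $\kappa=2$ and $\alpha\ge1$ they proved uniform boundedness in $L^\infty(\Omega)\times W^{1,\infty}(\Omega)$, together with
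\begin{equation}\label{old}
\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\frac a{2b}t},\qquad
\Big\|u(\cdot,t)-\frac ab\Big\|_{L^\infty(\Omega)}\le C_\sigma e^{-\sigma t}\quad\mbox{for }\sigma<\min\Big\{a,\frac{\alpha a}{8b}\Big\}.
\end{equation}
They asked whether boundedness and stabilization persist for $\kappa<2$ (\cite[Remark 1]{HLW}).

\medskip
\textbf{Main results.} Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain with smooth boundary. We study
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\Delta(\phi(v)u)+f(u), & x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-uv, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0, & x\in\Omega,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{f}
f(s)=as-bs^\kappa,\quad\kappa>1,\quad\mbox{and either }a,b>0\mbox{ or }a=b=0,
\end{equation}
and
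\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\quad v_0>0\mbox{ in }\Ob .
\end{equation}
We always assume that
\begin{equation}\label{phi1}
\phi\in C^0([0,\infty))\cap C^3((0,\infty)),\qquad\phi(0)=0,\qquad\phi>0\mbox{ on }(0,\infty).
\end{equation}
For estimates which are uniform in time we also require that, for some $\alpha>0$,
\begin{equation}\label{phi2}
\liminf_{s\searrow0}\frac{\phi(s)}{s^\alpha}>0,\qquad\limsup_{s\searrow0}\frac{|\phi'(s)|}{s^{\alpha-1}}<\infty .
\end{equation}
These are the hypotheses of \cite{HLW} on the data and the motility, without the restriction $\alpha\ge1$.

\begin{theorem}\label{T1}
Let $n\ge1$ and assume \eqref{f}--\eqref{phi1}. Then \eqref{P} has a unique global classical solution $(u,v)\in\big(C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))\big)^2$ with $u,v>0$ for $t>0$. If moreover \eqref{phi2} holds with some $\alpha>0$, then there is $C>0$ such that
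\begin{equation}\label{bdd}
\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|\nabla\ln v(\cdot,t)\|_{L^\infty(\Omega)}\le C\qquad\mbox{for all }t>0.
\end{equation}
\end{theorem}

The main idea is to bound $v$ from below before any higher integrability of $u$ is known. We use a time integral $w$ of $\phi(v)u$. For $f\equiv0$ this is the function introduced by Lauren\c cot (\cite{Lau}); comparison arguments for related potentials in models with signal production appear in \cite{FJ,XJ}. Since $\phi(0)=0$, a linear combination $q\ge0$ of $w$ and $v$ satisfies
\[
q_t-\Delta q\le C-u .
\]
Thus $\ln v-q+Ct$ is a supersolution of the heat equation (Lemma~\ref{Llog}). This yields a Harnack inequality for $v$ which is uniform in time (Lemma~\ref{Lharnack}). After a change of the time variable, a device used for \eqref{model} in \cite{WinAIHP}, the Krylov--Safonov theorem shows that $u$ lies below the Laplacian of a uniformly H\"older continuous function, up to a constant. The resulting gain closes an $L^p$ estimate. The use of H\"older continuity of a time-integrated quantity, followed by interpolation, comes from reaction-diffusion theory (\cite{Kanel,FMT}) and was applied to cross-diffusion by Bouton, Desvillettes and Dietert (\cite{BDD}).

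To describe the large time behavior for $a,b>0$, let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$, and put
\[
u_*:=\Big(\frac ab\Big)^{\frac1{\kappa-1}},\qquad\mu:=-f'(u_*)=(\kappa-1)a,\qquad\Lambda:=\lambda_1+\alpha u_*,
\]
\[
\omega(t):=\begin{cases}e^{-\min\{\mu,\Lambda\}t}&\mbox{if }\mu\ne\Lambda,\\ (1+t)e^{-\mu t}&\mbox{if }\mu=\Lambda.\end{cases}
\]

\begin{theorem}\label{T2}
Let $n\ge1$, $a,b>0$, $\kappa>1$ and $\alpha>0$, and assume \eqref{init}--\eqref{phi2}.
\begin{enumerate}
\item[(i)] There is a number $V_\infty>0$ such that for each $\gamma\in(0,\min\{\mu,\lambda_1\})$,
\[
\|e^{u_*t}v(\cdot,t)-V_\infty\|_{W^{1,\infty}(\Omega)}\le C_\gamma e^{-\gamma t}\qquad\mbox{for all }t>0 .
\]
\item[(ii)] For each $\sigma\in(0,\mu]$ with $\sigma<\lambda_1+\frac{\alpha u_*}2$,
\[
\|u(\cdot,t)-u_*\|_{L^\infty(\Omega)}\le C_\sigma e^{-\sigma t}\qquad\mbox{for all }t>0 .
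\]
\item[(iii)] If in addition
\begin{equation}\label{phi3}
\limsup_{s\searrow0}\frac{|\phi''(s)|}{s^{\alpha-2}}<\infty,
\end{equation}
then $\|u(\cdot,t)-u_*\|_{L^\infty(\Omega)}\le C\omega(t)$ for all $t>0$.
\item[(iv)] If $\phi(s)=s^\alpha$, then there are smooth positive initial data for which
\[
\liminf_{t\to\infty}\frac{\|u(\cdot,t)-u_*\|_{L^\infty(\Omega)}}{\omega(t)}>0 .
\]
\end{enumerate}
\end{theorem}

The proof has two steps. For (i) and (ii) we use a Moser iteration which keeps track of the decaying diffusivity, as in \cite[Lemma 4.6]{HLW}, and feed the decay of $\nabla\ln v$ back into it. For (iii) and (iv) we diagonalize the triangular diffusion matrix. The function $(1-\phi(v))u$ solves an equation without $\Delta v$, and the maximum principle gives the exact rate.

Without the source, the density still converges uniformly.

\begin{theorem}\label{T3}
Let $n\ge1$, $a=b=0$ and $\alpha>0$, and assume \eqref{init}--\eqref{phi2}. Then there are a H\"older continuous function $u_\infty>0$ on $\Ob$ and constants $\sigma,C>0$ such that for all $t>0$,
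\[
\|u(\cdot,t)-u_\infty\|_{L^\infty(\Omega)}\le Ce^{-\sigma t},\qquad
\frac1Ce^{-\lambda_*t}\le\min_{\Ob}v(\cdot,t)\le\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\lambda_*t},
\]
where $\lambda_*>0$ is the principal Neumann eigenvalue of $-\Delta+u_\infty$.
\end{theorem}

\begin{remark}
Theorems~\ref{T1} and \ref{T2} answer the question in \cite{HLW} affirmatively for every $\kappa>1$. Under the exact hypotheses of that paper, they replace the rate $\frac a{2b}$ in \eqref{old} by the exact rate $\frac ab$, and they admit every $\sigma\le a$ with $\sigma<\lambda_1+\frac{\alpha a}{2b}$. We do not claim that (ii) is optimal when \eqref{phi3} fails. The limit $u_\infty$ in Theorem~\ref{T3} need not be constant (\cite{WinNon,Lau}). So the source is needed for spatial homogenization, but not for boundedness.
\end{remark}

Section 2 contains local existence and some linear tools. Theorem~\ref{T1} is proved in Section 3, and Theorems~\ref{T2} and \ref{T3} in Section 4.

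\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\bar\psi:=|\Omega|^{-1}\io\psi$. The constants $c_i$ are positive and are numbered afresh in each proof. We first recall standard properties of the Neumann heat semigroup.

\begin{lemma}\label{Lheat}
There are $k_1,k_2>0$ such that
\begin{equation}\label{H1}
k_1\io\psi\le e^{\Delta}\psi\le k_2\io\psi\quad\mbox{in }\Ob\qquad\mbox{for all nonnegative }\psi\in L^1(\Omega).
\end{equation}
For $p\in[1,\infty]$ and $\theta\in(0,1)$ there is $C>0$ such that
\begin{gather}
\|\nabla e^{t\Delta}\psi\|_\infty\le Ce^{-\lambda_1t}\min\big\{(1+t^{-\frac12})\|\psi\|_\infty,\ \|\psi\|_{W^{1,\infty}(\Omega)}\big\}\qquad(t>0),\label{H2}\\
\|e^{t\Delta}\psi\|_\infty\le Ct^{-\frac n{2p}}\|\psi\|_p,\qquad\|\Delta e^{t\Delta}\psi\|_\infty\le Ct^{-1+\frac\theta2}\|\psi\|_{C^\theta(\Ob)}\qquad(0<t\le1).\label{H3}
\end{gather}
\end{lemma}

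Here \eqref{H1} expresses the continuity and positivity of the heat kernel. For the other estimates see \cite[Lemma 1.3]{Win10} and \cite[Section 3.1]{Lunardi}. The last one holds because $C^\theta(\Ob)$ is the interpolation space $D_\Delta(\frac\theta2,\infty)$.

We need H\"older estimates for equations of both divergence and nondivergence form.

\begin{lemma}\label{Lholder}
Let $0<T\le T_*<\infty$, and let $d$ be measurable with $0<d_0\le d\le d_1$ in $\Omega\times(0,T)$.
\begin{enumerate}
\item[(i)] Let $z$ be a weak solution of $z_t=\nabla\cdot(d\nabla z+\mathbf F)+h$ with zero flux on $\partial\Omega$, and let $|z|,|\mathbf F|,|h|\le K$. Then for $t_0\in(0,T)$ we have $\|z\|_{C^{\theta,\theta/2}(\Ob\times[t_0,T])}\le C$, where $\theta\in(0,1)$ and $C$ depend only on $\Omega,d_0,d_1,K,T_*$ and $t_0$. One may take $t_0=0$ if $z(\cdot,0)$ is Lipschitz, with $C$ depending also on its Lipschitz constant.
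\item[(ii)] Let $z\in C^{2,1}(\Ob\times[0,T])$ solve $z_t=d\Delta z+h$ with $\partial_\nu z=0$, $z(\cdot,0)=0$ and $|h|\le K$. Then $\|z(\cdot,T)\|_{C^\theta(\Ob)}\le C$, where $\theta\in(0,1)$ and $C$ depend only on $\Omega,d_0,d_1,K$ and $T_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the De Giorgi--Nash estimate up to the boundary (\cite{LSU,PV}).

In (ii), the maximum principle gives $|z|\le KT_*$. For $t<0$ put $z=h=0$ and $d=d_1$. In boundary normal coordinates $(y',y_n)$ one has $\Delta=\partial_n^2+\sum_{i,j<n}g^{ij}\partial_{ij}+\sum_ib^i\partial_i$, without mixed derivatives $\partial_{in}$. Since $\partial_nz=0$ for $y_n=0$, the even extension of $z$ across $\{y_n=0\}$ belongs to $W^{2,1}_\infty$. It solves almost everywhere a uniformly parabolic equation in nondivergence form with bounded measurable coefficients and bounded right-hand side. The interior estimate of Krylov and Safonov (\cite{KS}, \cite[Chapter VII]{Lieberman}) bounds the H\"older norm of such a solution in a smaller cylinder in terms of the supremum norms of the solution and the right-hand side, the ellipticity constants and the bounds for the coefficients. We apply it in finitely many interior and boundary cylinders with top time $T$.
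\end{proof}

The next lemma is a version of the Moser--Alikakos iteration (\cite{Ali}) with an integrable weight in time.

\begin{lemma}\label{Lmoser}
Let $T\in(0,\infty]$ and $c_0>0$, and let $\eps,g\in C^0([0,T))$ be nonnegative with $\int_0^T\eps(1+g)^\rho\,dt<\infty$ for some $\rho>1$. Suppose that $Z\ge0$ is locally Lipschitz in $\Ob\times[0,T)$ and that for all $p\ge2$,
\begin{equation}\label{moser}
\frac d{dt}\io Z^p+c_0\eps\io|\nabla Z^{\frac p2}|^2\le p^2\eps g\io(Z^p+1)\qquad\mbox{a.e. in }(0,T).
\end{equation}
Then $Z$ is bounded in $\Ob\times[0,T)$.
\end{lemma}
\begin{proof}
Fix $\chi\in(1,2)$ with $1+\frac{n(\chi-1)}2\le\rho$. The Gagliardo--Nirenberg inequality gives $\|\psi\|_2\le C\|\psi\|_{W^{1,2}(\Omega)}^\vartheta\|\psi\|_{2/\chi}^{1-\vartheta}$, where $\frac1{1-\vartheta}=1+\frac{n(\chi-1)}2$. By Young's inequality,
\[
B\|\psi\|_2^2\le c_0\|\nabla\psi\|_2^2+c_1(1+B)^\rho\|\psi\|_{2/\chi}^2\qquad\mbox{for all }B\ge0 .
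\]
With $\psi=Z^{p/2}$ and $B=p^2g$, \eqref{moser} becomes
\[
\frac d{dt}\io Z^p\le c_2p^{2\rho}\eps(1+g)^\rho\Big\{\Big(\io Z^{\frac p\chi}\Big)^\chi+1\Big\}.
\]
Let $p_k:=2\chi^k$, $R:=1+\|Z(\cdot,0)\|_\infty$ and $N_k:=\max\{R^{p_k},\sup_{t<T}\io Z^{p_k}\}$. Then $N_0<\infty$ by \eqref{moser} and Gronwall's lemma. Integration in time gives $N_k\le c_3p_k^{2\rho}N_{k-1}^\chi$ for $k\ge1$, with some $c_3\ge1$. Hence
\[
N_k^{1/p_k}\le N_0^{1/2}\prod_{j=1}^\infty(c_3p_j^{2\rho})^{1/p_j}<\infty,
\]
and we let $k\to\infty$.
\end{proof}

\begin{proposition}\label{Plocal}
Assume \eqref{f}--\eqref{phi1}. Then there are $\Tm\in(0,\infty]$ and a unique classical solution $(u,v)$ of \eqref{P}, continuous in $\Ob\times[0,\Tm)$ and positive for $t>0$, such that $u$ is unbounded if $\Tm<\infty$. For $0<t_0<T<\Tm$, both components belong to $C^{2+\theta,1+\theta/2}(\Ob\times[t_0,T])$ for some $\theta\in(0,1)$, and $\nabla v$ is bounded in $\Omega\times(0,T)$.
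\end{proposition}
\begin{proof}
We recall the standard argument. Let $R:=\|u_0\|_\infty+1$ and $T\le1$. Given a continuous $\hat u$ with $0\le\hat u\le R$, solve $v_t=\Delta v-\hat uv$. Then $e^{-R}\min v_0\le v\le\max v_0$, and $\nabla v$ is bounded by \eqref{H2}. The linear no-flux problem for
\[
u_t=\nabla\cdot(\phi(v)\nabla u+u\nabla\phi(v))+(a-b\hat u^{\kappa-1})u
\]
is uniformly parabolic with bounded coefficients. Its weak solution is nonnegative and bounded (\cite[Chapter III]{LSU}). By Lemma~\ref{Lholder}(i) it is H\"older continuous, uniformly in $\hat u$ and $T$. Hence $u\le R$ if $T$ is small, and Schauder's fixed point theorem gives a solution. Parabolic Schauder theory, applied first to $v$ and then to $u$, and the strong maximum principle give regularity and positivity. If $u$ stays bounded up to a finite time, the same estimates bound $1/v$ and the $C^2$ norms of $u$ and $v$ near that time, so the solution can be continued.

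For uniqueness, let $U$ and $V$ be the differences of the components of two solutions on $[0,T]$, and let $A:=1-\Delta$ with Neumann conditions. Testing the equations for $U$ and $V$ by $A^{-1}U$ and $V$ gives
\[
\frac d{dt}\Big(\io UA^{-1}U+\|V\|_2^2\Big)+c_1\|U\|_2^2\le c_2\big(\|U\|_2+\|V\|_2\big)\big(\|A^{-1}U\|_2+\|V\|_2\big).
\]
Since $\|A^{-1}U\|_2^2\le\io UA^{-1}U$, Young's inequality and Gronwall's lemma yield $U=V=0$.
\end{proof}

The upper and lower bounds asserted in our theorems are clear on a short initial interval. After a shift in time we may therefore assume that $u$ and $v$ are positive and of class $C^{2+\theta,1+\theta/2}$ up to $t=0$, and we do so from now on. We put
\[
M(t):=\max_{\Ob}v(\cdot,t),\qquad m(t):=\min_{\Ob}v(\cdot,t),\qquad\eps(t):=\|\phi(v(\cdot,t))\|_\infty .
\]
By comparison, $v(\cdot,t)\le e^{(t-s)\Delta}v(\cdot,s)$ for $s\le t$. So $M$ is nonincreasing, and by \eqref{H1},
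\begin{equation}\label{Mup}
M(t+1)\le k_2\io v(\cdot,t).
\end{equation}
If \eqref{phi2} holds, then for some $C>0$,
\begin{equation}\label{phiest}
C^{-1}s^\alpha\le\phi(s)\le Cs^\alpha,\qquad|\phi'(s)|\le Cs^{\alpha-1}\qquad\mbox{for }0<s\le M(0).
\end{equation}

\section{Global existence and uniform $L^\infty$-bounds}

Throughout this section we assume \eqref{f}--\eqref{phi1}. Let $\delta:=1$ if $a,b>0$ and $\delta:=0$ if $a=b=0$. Fix $K\ge\|u_0\|_\infty$ such that
\begin{equation}\label{K}
f(s)\le\delta(K-s)\qquad\mbox{for all }s\ge0 .
\end{equation}
Define
\[
w(\cdot,t):=\int_0^te^{-\delta(t-s)}\phi(v(\cdot,s))u(\cdot,s)\,ds,
\]
so that $w_t=\phi(v)u-\delta w$ and $\partial_\nu w=0$.

\begin{lemma}\label{Lw}
In $\Ob\times[0,\Tm)$ we have
\begin{equation}\label{w}
u\le K+\Delta w\qquad\mbox{and}\qquad0\le w\le K\int_0^te^{-\delta(t-s)}\eps(s)\,ds .
\end{equation}
In particular, $\io u\le K|\Omega|$.
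\end{lemma}
\begin{proof}
By the first equation in \eqref{P} and \eqref{K},
\[
\Delta w=\int_0^te^{-\delta(t-s)}\big(u_s-f(u)\big)\,ds=u-e^{-\delta t}u_0-\int_0^te^{-\delta(t-s)}\big(\delta u+f(u)\big)\,ds\ge u-K .
\]
Hence $w_t\le\phi(v)\Delta w-\delta w+K\eps(t)$, and the comparison principle gives the upper bound for $w$.
\end{proof}

The following estimate is the key step. It uses nothing about $\phi$ beyond \eqref{phi1}.

\begin{lemma}\label{Llog}
There is $C>0$ such that for $0\le s\le t<\Tm$,
\begin{equation}\label{log}
\ln v(\cdot,t)\ge e^{(t-s)\Delta}\ln v(\cdot,s)-2\|w(\cdot,s)\|_\infty-2K(t-s)-C .
\end{equation}
In particular, $m(t)\ge e^{-C}m(0)e^{-2Kt}$ for all $t\in[0,\Tm)$.
\end{lemma}
\begin{proof}
Since $\phi$ is continuous and $\phi(0)=0$, there is $L>0$ such that $\phi(\xi)\le\frac12+L\xi$ for $\xi\in[0,M(0)]$. Let $q:=2w+2Lv\ge0$. By \eqref{w},
\[
q_t-\Delta q\le2\phi(v)u-2u+2K-2Luv\le2K-u .
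\]
On the other hand,
\[
(\ln v)_t-\Delta\ln v=|\nabla\ln v|^2-u\ge-u .
\]
Thus $\ln v-q+2Kt$ is a supersolution of the heat equation with homogeneous Neumann data. It follows that
\[
\ln v(\cdot,t)\ge q(\cdot,t)+e^{(t-s)\Delta}\big(\ln v(\cdot,s)-q(\cdot,s)\big)-2K(t-s),
\]
which gives \eqref{log} with $C=2LM(0)$. For the last claim take $s=0$, where $w=0$.
\end{proof}

This rules out degeneracy in finite time. The next three lemmas provide substitutes on $(0,\infty)$. In their proofs we use
\begin{equation}\label{L2}
\frac d{dt}\|v\|_2^\alpha=-\alpha\|v\|_2^{\alpha-2}\Big(\io|\nabla v|^2+\io uv^2\Big).
\end{equation}

\begin{lemma}\label{Lwbdd}
Assume \eqref{phi2} and $\Tm=\infty$. Then $w$ is bounded in $\Ob\times[0,\infty)$. If $a=b=0$, then $M$ decays exponentially.
\end{lemma}
\begin{proof}
If $\delta=1$, the claim follows from \eqref{w}, because $\eps$ is bounded. Let $a=b=0$. Then $u=u_0+\Delta w$ and $\io u=\io u_0=:m_0>0$. The function $P(t):=1+K\int_0^t\eps$ is nondecreasing, and $w\le P$. As in \cite{Lau}, we have
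\[
\io|\nabla w|^2=\io w(u_0-u)\le m_0P .
\]
By the Cauchy--Schwarz and Poincar\'e inequalities,
\[
m_0\bar v=\io uv-\io u_0(v-\bar v)+\io\nabla w\cdot\nabla v\le\Big(m_0\io uv^2\Big)^{\frac12}+c_1\sqrt P\,\|\nabla v\|_2 .
\]
Using the Poincar\'e inequality again, we find $\|v\|_2^2\le c_2P\big(\io|\nabla v|^2+\io uv^2\big)$. By \eqref{L2}, $y:=\|v\|_2^\alpha$ therefore satisfies
\begin{equation}\label{yP}
y'\le-c_3\frac yP .
\end{equation}
For $t\ge1$, \eqref{Mup} and \eqref{phiest} give $P'(t)\le c_4y(t-1)$. Consequently,
\[
(\ln P)'(t)\le c_4\frac{y(t-1)}{P(t-1)}\le-\frac{c_4}{c_3}y'(t-1).
\]
So $P$ is bounded, and hence so is $w$. Now \eqref{yP} and \eqref{Mup} show that $y$ and $M$ decay exponentially.
\end{proof}

In \cite{HLW} a Harnack inequality for $v$ is deduced from the boundedness of $u$. Here it is obtained first.

\begin{lemma}\label{Lharnack}
Assume \eqref{phi2} and $\Tm=\infty$. Then there is $C>0$ such that
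\begin{equation}\label{harnack}
M(s)\le Cm(t)\qquad\mbox{whenever }0\le s\le t\le s+1 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas~\ref{Llog} and \ref{Lwbdd},
\begin{equation}\label{log1}
\ln v(\cdot,t)\ge e^{(t-s)\Delta}\ln v(\cdot,s)-c_1\qquad\mbox{for }0\le s\le t\le s+1 .
\end{equation}
In particular $m(t)\ge e^{-c_1}m(s)$, so it suffices to bound $D(t):=\ln\frac{M(t)}{m(t)}$. Fix $\eta\in(0,1)$ with $k_2|\Omega|\eta\le e^{-c_1}$, and let $t\ge0$.

If $\bar v(t)\le\eta M(t)$, then \eqref{Mup} gives $M(t+1)\le e^{-c_1}M(t)$. Hence $D(t+1)\le D(t)$.

If $\bar v(t)>\eta M(t)$, the set $\{v(\cdot,t)\ge\frac\eta2M(t)\}$ has measure at least $\frac\eta2|\Omega|$. We use \eqref{log1} and apply \eqref{H1} to the nonnegative function $\ln\frac{v(\cdot,t)}{m(t)}$. With $c_2:=\frac12k_1\eta|\Omega|$, this gives
\[
\ln m(t+1)\ge\ln m(t)+c_2\Big(D(t)-\ln\frac2\eta\Big)_+-c_1 .
\]

Since $M$ is nonincreasing, in both cases we have $D(t+1)\le D(t)+c_1$, and also $D(t+1)\le D(t)$ if $D(t)\ge c_3:=\ln\frac2\eta+\frac{c_1}{c_2}$. By induction, $D\le\max\{\max_{[0,1]}D,\ c_3+c_1\}$ on $[0,\infty)$.
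\end{proof}

\begin{lemma}\label{Ldecay}
Assume \eqref{phi2} and $\Tm=\infty$. Then $M$ and $\eps$ decay exponentially.
\end{lemma}
\begin{proof}
By \eqref{phiest} and Lemma~\ref{Lwbdd}, we need only consider $M$ in the case $a,b>0$. As in \cite[Lemma 4.1]{HLW}, we test the first equation by $1/u$:
\begin{align*}
\frac d{dt}\io\ln u&=\io\phi(v)|\nabla\ln u|^2+\io\nabla\phi(v)\cdot\nabla\ln u+a|\Omega|-b\io u^{\kappa-1}\\
&\ge-\frac14\io\frac{|\nabla\phi(v)|^2}{\phi(v)}+a|\Omega|-b\io u^{\kappa-1}.
\end{align*}
By \eqref{harnack}, $v(x,t)$ is comparable to $\|v(\cdot,t)\|_2$. So \eqref{phiest} and \eqref{L2} yield
\[
\io\frac{|\nabla\phi(v)|^2}{\phi(v)}\le c_1\|v\|_2^{\alpha-2}\io|\nabla v|^2\le-\frac{c_1}\alpha\frac d{dt}\|v\|_2^\alpha .
\]
Since $\io\ln u\le\io u\le K|\Omega|$, we obtain $b\int_0^t\io u^{\kappa-1}\ge a|\Omega|t-c_2$.

We have $b\xi^{\kappa-1}\le\frac a2+c_3\xi^\kappa$ for $\xi\ge0$, and integration of the first equation gives $b\int_0^t\io u^\kappa\le a\int_0^t\io u+\io u_0$. Therefore
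\[
\int_0^t\io u\ge c_4t-c_5 .
\]
Finally, \eqref{harnack} implies $\frac d{dt}\io v=-\io uv\le-c_6\big(\io u\big)\io v$. Thus $\io v$ decays exponentially, and so does $M$ by \eqref{Mup}.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{alt}
\mbox{either }\Tm<\infty,\quad\mbox{or }\Tm=\infty\mbox{ and \eqref{phi2} holds.}
\end{equation}
Then there is $C_0\ge1$ such that
\begin{equation}\label{struct}
\begin{gathered}
\int_0^{\Tm}\eps\,dt\le C_0,\qquad\eps\le C_0\phi(v),\qquad v|\phi'(v)|\le C_0\eps\quad\mbox{in }\Ob\times[0,\Tm),\\
M(s)\le C_0m(t)\quad\mbox{for }0\le s\le t<\Tm\mbox{ with }t\le s+1 .
\end{gathered}
\end{equation}
Indeed, if $\Tm<\infty$, then Lemma~\ref{Llog} confines $v$ to a compact subset of $(0,\infty)$. In the other case, \eqref{struct} follows from \eqref{phiest} and Lemmas~\ref{Lharnack} and \ref{Ldecay}.

If $\Psi\in W^{2,\infty}_{loc}((0,\infty))$ is convex, then testing the first equation by $\Psi'(u)$ and using Young's inequality and \eqref{struct} gives
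\begin{equation}\label{test}
\frac d{dt}\io\Psi(u)+\frac{\eps}{2C_0}\io\Psi''(u)|\nabla u|^2\le\frac{C_0^3}2\,\eps\|\nabla\ln v\|_\infty^2\io\Psi''(u)u^2+\io\Psi'(u)f(u).
\end{equation}

The function $w$ is only a subsolution of a scalar equation. To gain H\"older continuity, we replace it by the corresponding potential of a majorant of $u$.

\begin{lemma}\label{Lmorrey}
Assume \eqref{alt}. There are $\theta\in(0,1)$ and $C>0$ such that for all $t\in(0,\Tm)$,
\begin{align}
\|e^{r\Delta}u(\cdot,t)\|_\infty&\le Cr^{-1+\frac\theta2}&&\mbox{for all }r\in(0,1],\label{morrey}\\
\io u(\cdot,t)\psi^2&\le C\io\big(|\nabla\psi|^2+\psi^2\big)&&\mbox{for all }\psi\in C^1(\Ob).\label{form}
\end{align}
\end{lemma}
\begin{proof}
Let $\tilde u$ be the classical solution of the linear problem
\[
\tilde u_t=\Delta(\phi(v)\tilde u)+\delta(K-\tilde u),\qquad\partial_\nu\tilde u=0,\qquad\tilde u(\cdot,0)=K .
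\]
In nondivergence form, this equation has H\"older continuous coefficients on $\Ob\times[0,T]$ for each $T<\Tm$. So $\tilde u\in C^{2,1}(\Ob\times[0,\Tm))$ exists, and $u\le\tilde u$ by \eqref{K} and comparison. Put $\tilde w(\cdot,t):=\int_0^te^{-\delta(t-s)}\phi(v)\tilde u\,ds\ge0$. Then
\[
\Delta\tilde w=\int_0^te^{-\delta(t-s)}(\partial_s+\delta)(\tilde u-K)\,ds=\tilde u-K .
\]
Consequently,
\begin{equation}\label{wt}
u\le K+\Delta\tilde w,\qquad\tilde w_t+\delta\tilde w=\phi(v)(K+\Delta\tilde w),\qquad\partial_\nu\tilde w=0 .
\end{equation}

Fix $t_1\in(0,\Tm)$. For $0\le t\le t_1$ let $\tau(t):=\int_0^t\eps\le C_0$ and $z(x,\tau(t)):=e^{\delta(t-t_1)}\tilde w(x,t)$. Then $z(\cdot,0)=0$ and
\[
z_\tau=d\Delta z+h,\qquad\mbox{where}\quad d=\frac{\phi(v)}\eps\in\Big[\frac1{C_0},1\Big],\quad h=Kde^{\delta(t-t_1)}\in[0,K].
\]
Lemma~\ref{Lholder}(ii) gives $\|\tilde w(\cdot,t_1)\|_{C^\theta(\Ob)}\le c_1$, with $\theta$ and $c_1$ independent of $t_1$.

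By \eqref{wt}, we have $0\le e^{r\Delta}u\le K+\Delta e^{r\Delta}\tilde w$, and \eqref{morrey} follows from \eqref{H3}. Moreover,
\begin{align*}
\io u\psi^2\le\io(K+\Delta\tilde w)e^{\tilde w}\psi^2
&=\io e^{\tilde w}\big(K\psi^2-\psi^2|\nabla\tilde w|^2-2\psi\nabla\psi\cdot\nabla\tilde w\big)\\
&\le e^{c_1}\io\big(K\psi^2+|\nabla\psi|^2\big),
\end{align*}
which proves \eqref{form}.
\end{proof}

We now estimate $\nabla\ln v$ and $\|u\|_p$ in terms of each other. The positivity of $\theta$ makes this pair of estimates close.

\begin{lemma}\label{Lgrad}
Assume \eqref{alt}. Then $\nabla\ln v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}
\begin{proof}
Fix $p>\max\{2,\frac n\theta\}$, with $\theta$ from Lemma~\ref{Lmorrey}. The number
\[
\beta:=(1-\xi)\Big(1-\frac\theta2\Big)+\frac{\xi n}{2p}
\]
is less than $\frac12$ when $\xi=\frac12$. We can thus fix $\xi\in(0,\frac12)$ such that $\beta<\frac12$. For $T<\Tm$ let
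\[
N:=1+\sup_{t\le T}\|u(\cdot,t)\|_p,\qquad G:=1+\sup_{t\le T}\|\nabla\ln v(\cdot,t)\|_\infty .
\]
The constants below do not depend on $T$.

A weighted geometric mean of \eqref{morrey} and the first estimate in \eqref{H3} gives $\|e^{r\Delta}u(\cdot,s)\|_\infty\le c_1r^{-\beta}N^\xi$ for $r\le1$ and $s\le T$. Since $0\le uv\le M(s)u$ at time $s$, we deduce from \eqref{H2} that
\[
\|\nabla e^{r\Delta}(uv)(\cdot,s)\|_\infty\le c_2r^{-\frac12}M(s)\|e^{\frac r2\Delta}u(\cdot,s)\|_\infty\le c_3r^{-\frac12-\beta}M(s)N^\xi .
\]
Let $t\le T$ and $t':=(t-1)_+$. By \eqref{H2}, we have $\|\nabla e^{(t-t')\Delta}v(\cdot,t')\|_\infty\le c_4M(t')$; for $t<1$ this uses $v_0\in W^{1,\infty}(\Omega)$. The variation-of-constants formula on $[t',t]$ and \eqref{struct} give
\[
\|\nabla v(\cdot,t)\|_\infty\le M(t')\Big(c_4+c_3N^\xi\int_0^1r^{-\frac12-\beta}\,dr\Big)\le c_5N^\xi m(t).
\]
Thus
\begin{equation}\label{GN1}
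G\le c_6N^\xi .
\end{equation}

Next we use \eqref{test} with $\Psi(s)=s^p$. By \eqref{form} with $\psi=u^{p/2}$, the dissipation controls $\io u^{p+1}$ up to a multiple of $\io u^p$. Together with \eqref{K} and H\"older's inequality, this yields
\[
\frac d{dt}\|u\|_p^p\le\eps\|u\|_p^p\big(c_7G^2-c_8\|u\|_p\big)+p\delta\|u\|_p^{p-1}\big(K|\Omega|^{\frac1p}-\|u\|_p\big)\qquad\mbox{on }(0,T).
\]
The right-hand side is nonpositive whenever $\|u\|_p\ge\max\{\frac{c_7}{c_8}G^2,K|\Omega|^{1/p}\}$. Since $u_0\le K$, it follows that $N\le c_9G^2$. By \eqref{GN1}, $N\le c_9c_6^2N^{2\xi}$. As $2\xi<1$, both $N$ and $G$ are bounded independently of $T$.
\end{proof}

\begin{lemma}\label{Linfty}
Assume \eqref{alt}. Then $u$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}
\begin{proof}
For $p\ge2$ let $\Psi(s):=(s-K)_+^p$ and $Z:=(u-K)_+$. Then $\Psi'(u)f(u)\le0$ by \eqref{K}, and
\[
\Psi''(u)|\nabla u|^2\ge2|\nabla Z^{\frac p2}|^2,\qquad\Psi''(u)u^2\le p^2Z^{p-2}(Z+K)^2\le c_1p^2(Z^p+1),
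\]
with $c_1$ independent of $p$. By Lemma~\ref{Lgrad}, \eqref{test} implies \eqref{moser} with a constant function $g$. Since $\eps$ is integrable, Lemma~\ref{Lmoser} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\Tm$ were finite, then \eqref{alt} would hold, and Lemma~\ref{Linfty} would contradict Proposition~\ref{Plocal}. So $\Tm=\infty$. If \eqref{phi2} is satisfied, the second alternative in \eqref{alt} now holds. Then \eqref{bdd} follows from Lemmas~\ref{Lgrad} and \ref{Linfty} and the bound $v\le M(0)$.
\end{proof}

\section{Large time behavior of solutions}

In this section we assume \eqref{f}--\eqref{phi2}. Thus \eqref{bdd}, \eqref{struct} and \eqref{test} hold with $\Tm=\infty$, and $\eps$ decays exponentially. We begin with a lower bound for the density.

\begin{lemma}\label{Llower}
We have $\inf_{\Omega\times(0,\infty)}u>0$.
\end{lemma}
\begin{proof}
Choose $k>0$ with $f\ge0$ on $[0,k]$. For $p\ge2$ let $\Psi(s):=(\frac1s-\frac1k)_+^p$ and $Z:=(\frac1u-\frac1k)_+$. Then $\Psi'(u)f(u)\le0$, and on $\{u<k\}$,
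\[
\Psi''(u)=p(p-1)Z^{p-2}u^{-4}+2pZ^{p-1}u^{-3},\qquad\frac1u=Z+\frac1k .
\]
Hence $\Psi''(u)|\nabla u|^2\ge2|\nabla Z^{p/2}|^2$ and $\Psi''(u)u^2\le c_1p^2(Z^p+1)$. As in Lemma~\ref{Linfty}, we conclude from \eqref{test} and Lemma~\ref{Lmoser} that $Z$ is bounded.
\end{proof}

Until the proof of Theorem~\ref{T3}, let $a,b>0$ and $U:=u-u_*$. The next lemma converts decay of $U$ into information on the signal.

\begin{lemma}\label{LV}
Let $0<\gamma\le\lambda_1$, $\sigma>\gamma$ and $t_1\in(0,\infty]$, and suppose that $\|U(\cdot,t)\|_\infty\le B_0e^{-\sigma t}$ on $[0,t_1)$. Let $V$ be a positive constant multiple of $e^{u_*t}v$. Then
\begin{equation}\label{V}
B^{-1}\le V\le B,\qquad|\nabla V|+|V-\bar V|\le Be^{-\gamma t}\qquad\mbox{in }\Omega\times[0,t_1),
\end{equation}
where $B\ge1$ depends only on $\Omega,\gamma,\sigma,B_0$, $\min V(\cdot,0)$ and $\|V(\cdot,0)\|_{W^{1,\infty}(\Omega)}$. If $t_1=\infty$, then $\bar V(t)=V_\infty+O(e^{-\sigma t})$ for some $V_\infty>0$.
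\end{lemma}
\begin{proof}
We have $V_t=\Delta V-UV$. By comparison, $e^{-B_0/\sigma}\min V(\cdot,0)\le V\le e^{B_0/\sigma}\max V(\cdot,0)$. By \eqref{H2},
\[
\|\nabla V(\cdot,t)\|_\infty\le c_1e^{-\lambda_1t}+c_1\int_0^t\big(1+(t-s)^{-\frac12}\big)e^{-\lambda_1(t-s)}e^{-\sigma s}\,ds\le c_2e^{-\gamma t}.
\]
Also $\|V-\bar V\|_\infty\le c_3\|\nabla V\|_\infty$. The last claim follows from $\bar V'=-\overline{UV}$.
\end{proof}

Conversely, decay of $\nabla\ln v$ improves the decay of $U$. Alternating the two implications gives the following result.

\begin{lemma}\label{LU}
If $\sigma\in(0,\mu]$ and $\sigma<\lambda_1+\frac{\alpha u_*}2$, then $\|U(\cdot,t)\|_\infty\le Ce^{-\sigma t}$ for some $C>0$ and all $t>0$.
\end{lemma}
\begin{proof}
Write $f(s)=-\ell(s)(s-u_*)$, where $\ell$ is smooth and positive on $(0,\infty)$ and $\ell(u_*)=\mu$. Let $r\in C^0([0,\infty))$ satisfy $r(t)\le\ell(u(x,t))$ for all $x$ and $t$. Put $R(t):=\int_0^tr$ and $Z:=e^R|U|$. We use \eqref{test} with $\Psi(s)=|s-u_*|^p$ and multiply by $e^{pR}$. Since $u$ is bounded, we obtain
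\[
\frac d{dt}\io Z^p+\frac\eps{C_0}\io|\nabla Z^{\frac p2}|^2\le c_1p^2\eps e^{2R}\|\nabla\ln v\|_\infty^2\io Z^{p-2}+p\io(r-\ell(u))Z^p .
\]
The last term is nonpositive, and $Z^{p-2}\le Z^p+1$. By Lemma~\ref{Lmoser},
\begin{equation}\label{crit}
\|U(\cdot,t)\|_\infty\le Ce^{-R(t)},\quad\mbox{provided that}\quad\int_0^\infty\eps\big(1+e^{2R}\|\nabla\ln v\|_\infty^2\big)^\rho\,dt<\infty\ \mbox{ for some }\rho>1 .
\end{equation}

By \eqref{bdd} and Lemma~\ref{Llower}, $u$ ranges in a compact subset of $(0,\infty)$, so $\inf\ell(u)>0$. Since $\eps$ decays exponentially, \eqref{crit} applies with $r$ equal to a small constant $\sigma_0\in(0,\mu)$. Hence $\|U\|_\infty\le c_2e^{-\sigma_0t}$. It follows that $\ell(u)\ge\mu-c_3e^{-\sigma_0t}$. Moreover, Lemma~\ref{LV} and \eqref{phiest} give $\eps(t)\le c_4e^{-\alpha u_*t}$.

Let $\sigma^*\in[\sigma_0,\mu]$ be the supremum of all $\sigma\le\mu$ such that $e^{\sigma t}U$ is bounded. Suppose that
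\begin{equation}\label{boot}
0<\sigma\le\mu\qquad\mbox{and}\qquad\sigma<\min\{\sigma^*,\lambda_1\}+\frac{\alpha u_*}2 .
\end{equation}
Choose $\gamma\in(0,\min\{\sigma^*,\lambda_1\})$ with $2(\sigma-\gamma)<\alpha u_*$. By Lemma~\ref{LV}, $\|\nabla\ln v\|_\infty\le c_5e^{-\gamma t}$. Take $r(t):=\sigma-c_3e^{-\sigma_0t}$, so that $R(t)-\sigma t$ is bounded. The integrand in \eqref{crit} is at most a multiple of $e^{-\alpha u_*t}(1+e^{2(\sigma-\gamma)t})^\rho$, which is integrable for $\rho$ close to $1$. Thus \eqref{boot} implies that $e^{\sigma t}U$ is bounded.

In particular, $\sigma^*\ge\min\{\mu,\min\{\sigma^*,\lambda_1\}+\frac{\alpha u_*}2\}$. This forces $\sigma^*\ge\min\{\mu,\lambda_1+\frac{\alpha u_*}2\}$. Therefore each $\sigma$ as in the lemma satisfies $\sigma\le\sigma^*$, and hence \eqref{boot}.
\end{proof}

To reach the optimal rate, we fix a number $\sigma_1$ with
\begin{equation}\label{s1}
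\max\Big\{\lambda_1,\frac\Lambda2\Big\}<\sigma_1<\lambda_1+\frac{\alpha u_*}2 .
\end{equation}
The parameter $\eta$ in the next lemma is needed only for the proof of optimality.

\begin{lemma}\label{Lsharp}
Assume \eqref{phi3}. For each $B\ge1$ there is $C(B)>0$, independent of the solution and of $\eta,t_0,t_1$, with the following property. Let $\eta\in(0,1]$, $0\le t_0<t_1\le\infty$ and $V:=\eta^{-1}e^{u_*t}v$. Suppose that in $\Omega\times[t_0,t_1)$ the inequalities \eqref{V} hold with $\gamma=\lambda_1$, and that
\[
\phi(v)\le\frac12,\qquad|U|\le\min\Big\{\frac{u_*}2,\ B\eta^{\frac\alpha2}e^{-\sigma_1t}\Big\}.
\]
Then
\[
\|U(\cdot,t)\|_\infty\le C(B)\big\{e^{-\mu(t-t_0)}\|U(\cdot,t_0)\|_\infty+\eta^\alpha\omega(t)\big\}\qquad\mbox{for }t\in[t_0,t_1).
\]
\end{lemma}
\begin{proof}
In this proof $\phi,\phi',\phi''$ without argument are evaluated at $v$. Let $y:=(1-\phi)u$. Then
\[
(1-\phi)\Delta(\phi u)=\phi\Delta y+2\nabla\phi\cdot\nabla u+u\Delta\phi,\qquad\nabla u=\frac{\nabla y+u\nabla\phi}{1-\phi},
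\]
and $\Delta\phi-\phi_t=\phi''|\nabla v|^2+uv\phi'$. Hence
\[
y_t=\phi\Delta y+\frac{2\nabla\phi\cdot\nabla y}{1-\phi}+u\Big(\phi''+\frac{2\phi'^2}{1-\phi}\Big)|\nabla v|^2+u^2v\phi'+(1-\phi)f(u).
\]
Define
\begin{equation}\label{Y}
Y:=y-u_*\big(1-\phi(\bar v)\big)=(1-\phi)U-u_*\big(\phi-\phi(\bar v)\big).
\end{equation}
Since $\bar v'=-u_*\bar v-\overline{Uv}$, we obtain
\begin{equation}\label{Yeq}
Y_t=\phi\Delta Y+\frac{2\nabla\phi\cdot\nabla Y}{1-\phi}-\mu Y+F,\qquad\partial_\nu Y=0,
\end{equation}
where
\begin{align*}
F:={}&u\Big(\phi''+\frac{2\phi'^2}{1-\phi}\Big)|\nabla v|^2+u_*^2\big(v\phi'-\bar v\phi'(\bar v)\big)-\mu u_*\big(\phi-\phi(\bar v)\big)\\
&+(u^2-u_*^2)v\phi'-u_*\phi'(\bar v)\overline{Uv}+(1-\phi)\big(f(u)+\mu U\big).
\end{align*}
All values between $v$ and $\bar v$ lie in $(0,B]$ and are comparable to $\eta e^{-u_*t}$. Also $|\nabla v|+|v-\bar v|\le B\eta e^{-(u_*+\lambda_1)t}$. By \eqref{phi2}, \eqref{phi3} and the mean value theorem,
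\begin{equation}\label{F1}
\big(|\phi''|+\phi'^2\big)|\nabla v|^2+|v\phi'-\bar v\phi'(\bar v)|+|\phi-\phi(\bar v)|\le c_1\eta^\alpha e^{-\Lambda t}.
\end{equation}
The fourth and fifth terms of $F$ are bounded by $c_2\eta^\alpha e^{-(\alpha u_*+\sigma_1)t}$. The last one is bounded by $c_3U^2\le c_3B^2\eta^\alpha e^{-2\sigma_1t}$. By \eqref{s1}, it follows that $|F|\le c_4\eta^\alpha e^{-\Lambda t}$.

The maximum principle for \eqref{Yeq} gives
\[
\|Y(\cdot,t)\|_\infty\le e^{-\mu(t-t_0)}\|Y(\cdot,t_0)\|_\infty+c_4\eta^\alpha\int_{t_0}^te^{-\mu(t-s)}e^{-\Lambda s}\,ds .
\]
The integral is at most $c_5\omega(t)$. We pass between $Y$ and $U$ by \eqref{Y} and \eqref{F1}. Since $e^{-\mu(t-t_0)}e^{-\Lambda t_0}\le\omega(t)$ and $e^{-\Lambda t}\le\omega(t)$, the claim follows.
\end{proof}

\begin{lemma}\label{Lopt}
Let $\phi(s)=s^\alpha$. There are smooth positive initial data such that
\[
\liminf_{t\to\infty}\frac{\|U(\cdot,t)\|_\infty}{\omega(t)}>0 .
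\]
\end{lemma}
\begin{proof}
If $\mu<\Lambda$, take constant data with $u_0\ne u_*$. Then $u'=f(u)$, so $u^{1-\kappa}-\frac ba=(u_0^{1-\kappa}-\frac ba)e^{-\mu t}$, and the claim follows.

Let $\mu\ge\Lambda$. Let $e_1$ be a Neumann eigenfunction for $\lambda_1$ with $\|e_1\|_\infty=1$, and take
\[
u_0=u_*,\qquad v_0=\eta(2+e_1),\qquad\eta\in(0,1).
\]
Let $t_1>0$ be the supremum of all $T$ such that $\|U(\cdot,t)\|_\infty\le\eta^{\alpha/2}e^{-\sigma_1t}$ on $[0,T]$. By Lemma~\ref{LV}, the function $V:=\eta^{-1}e^{u_*t}v$ satisfies \eqref{V} with $\gamma=\lambda_1$ and with $B$ independent of $\eta$ and $t_1$. For small $\eta$, Lemma~\ref{Lsharp} applies with $t_0=0$. Since $\sigma_1<\Lambda\le\mu$, it gives
\[
\|U(\cdot,t)\|_\infty\le C(B)\eta^\alpha\omega(t)\le c_1\eta^\alpha e^{-\sigma_1t}\qquad\mbox{on }[0,t_1),
\]
with $c_1$ independent of $\eta$. If also $c_1\eta^{\alpha/2}<1$, then $t_1=\infty$ by continuity.

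Next, $\frac d{dt}\big(e^{\lambda_1t}\io Ve_1\big)=-e^{\lambda_1t}\io UVe_1$. As $\sigma_1>\lambda_1$, the limit $\beta:=\lim_{t\to\infty}e^{\lambda_1t}\io Ve_1$ exists, and $|\beta-\io e_1^2|\le c_2\eta^{\alpha/2}$. We fix $\eta$ so small that also $\beta>0$. Taylor expansion about $\bar V$, together with \eqref{V} and $\io e_1=0$, gives
\[
\io V^\alpha e_1=\alpha\bar V^{\alpha-1}\io Ve_1+O(e^{-2\lambda_1t})=\big(\alpha V_\infty^{\alpha-1}\beta+o(1)\big)e^{-\lambda_1t}.
\]
By \eqref{s1}, the function $J:=\io Ue_1$ therefore satisfies
\begin{align*}
J'+\mu J&=-\lambda_1u_*\io v^\alpha e_1-\lambda_1\io v^\alpha Ue_1+\io\big(f(u)+\mu U\big)e_1\\
&=-\big(c_*+o(1)\big)e^{-\Lambda t},\qquad\mbox{where }c_*:=\lambda_1u_*\alpha\eta^\alpha V_\infty^{\alpha-1}\beta>0 .
\end{align*}
Hence $J(t)/\omega(t)$ converges to $-\frac{c_*}{\mu-\Lambda}$ if $\mu>\Lambda$, and to $-c_*$ if $\mu=\Lambda$. Since $|J|\le|\Omega|\,\|U\|_\infty$, the proof is complete.
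\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (ii) is Lemma~\ref{LU}. Part (i) follows from Lemma~\ref{LV} with $\sigma=\min\{\mu,\lambda_1\}$, which is admissible in (ii).

For (iii), suppose first that $\mu<\lambda_1+\frac{\alpha u_*}2$. Then $\omega(t)=e^{-\mu t}$, and (ii) applies with $\sigma=\mu$. Otherwise (ii) applies with $\sigma=\sigma_1$, and Lemma~\ref{LV} gives \eqref{V} with $\gamma=\lambda_1$. The hypotheses of Lemma~\ref{Lsharp} then hold with $\eta=1$, $t_1=\infty$ and sufficiently large $B$ and $t_0$. Since $e^{-\mu t}\le\omega(t)$, this proves (iii).

Part (iv) is Lemma~\ref{Lopt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $a=b=0$, $\tau(t):=\int_0^t\eps$ and $\tau_\infty:=\int_0^\infty\eps<\infty$. The function $z(x,\tau(t)):=u(x,t)$ solves the no-flux problem for
\[
z_\tau=\nabla\cdot(d\nabla z+\mathbf F),\qquad d=\frac{\phi(v)}\eps,\qquad\mathbf F=u\,\frac{v\phi'(v)}\eps\,\nabla\ln v,
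\]
in $\Omega\times(0,\tau_\infty)$. By \eqref{bdd} and \eqref{struct}, $z$ and $\mathbf F$ are bounded and $C_0^{-1}\le d\le1$. By Lemma~\ref{Lholder}(i), $z$ extends to a function in $C^{\theta,\theta/2}(\Ob\times[\frac{\tau_\infty}2,\tau_\infty])$. The function $u_\infty:=z(\cdot,\tau_\infty)$ is positive by Lemma~\ref{Llower}, and for large $t$,
\[
\|u(\cdot,t)-u_\infty\|_\infty\le c_1\Big(\int_t^\infty\eps\Big)^{\frac\theta2}.
\]
The right-hand side decays exponentially by Lemma~\ref{Ldecay}.

Let $\varphi_*>0$ in $\Ob$ be a principal Neumann eigenfunction of $-\Delta+u_\infty$. The function $I(t):=\int_0^t\|u(\cdot,s)-u_\infty\|_\infty\,ds$ is bounded. Choose $c_2$ with $c_2^{-1}\varphi_*\le v_0\le c_2\varphi_*$. The comparison principle gives
\[
c_2^{-1}\varphi_*e^{-\lambda_*t-I(t)}\le v(\cdot,t)\le c_2\varphi_*e^{-\lambda_*t+I(t)}.
\]
The estimate for $\nabla v$ follows because $\nabla\ln v$ is bounded.
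\end{proof}

\end{document}
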